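\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,geometry}
\usepackage[onehalfspacing]{setspace}

\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\title{The Limits of Auctions with Private Interdependent Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bidders hold signals that bear on one another's values. If the seller knows the functions that map signals into values, and these are separable and submodular, a truthful combinatorial auction secures a quarter of the optimal welfare. We show that this guarantee is lost when the functions are private. With $n$ bidders, the best approximation ratio of a truthful mechanism is exactly $n$, even for linear valuations: in the worst case, nothing improves on a random dictator. With one-dimensional signals and $K$ maximal feasible sets of winners, the best ratio is of order $\log K$, up to powers of $\log\log K$. For a single item, we raise the lower bound from $2$ to $15/7$.
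\end{abstract}

\newpage

\section{Introduction}

\paragraph{Public and Private Valuations}

A bidder's information often matters to her rivals. One firm's survey changes what a neighboring tract is worth to another, and one advertiser's data change what an audience is worth to the next. The model of interdependent values of Milgrom and Weber (1982) gives each bidder a private signal, together with a valuation function that maps all signals into her value.

Efficient allocation is generally out of reach in this model, but approximate efficiency is not. Eden, Feldman, Fiat, Goldner, and Karlin (2019) consider valuations that are \emph{submodular over signals} (SOS), so that each signal matters less when the others are high. They obtain a quarter of the optimal welfare under any downward-closed constraint on the set of winners. They obtain the same fraction in combinatorial auctions with multidimensional signals and separable valuations.

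These results assume that the seller knows every valuation function. Yet the way a bidder reads her rivals' data may be as private as her own data. With private valuations, constant guarantees are known for one item and for identical items. Eden, Feldman, Mauras, and Mohan (2024) contrast this with the generality of the public results and identify guarantees in broader settings as a major open problem. To our knowledge, it was not known whether privacy of SOS valuations costs a randomized mechanism anything at all.

This article shows that the public results cannot be extended. It also determines the loss, exactly for combinatorial auctions and nearly exactly for constraints with a given number of maximal feasible sets.

\paragraph{Marginal and Total Value}

Our argument has a parallel in the data externality of Bergemann, Bonatti, and Gan (2022). In their market, a consumer's terms are set by a unilateral deviation, evaluated against what the other consumers' data already reveal. When those data nearly reproduce her own, her marginal position is worth little. The marginal amounts then have a bounded sum, although the total value of the data grows with the number of consumers.

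A similar comparison arises here for allocations instead of payments. Consider a team of $k$ bidders who can be served together and who each have a value of about one. A member can lower her signal and rewrite her valuation so that her own value barely rises while a teammate's value falls. Truthfulness requires that she be served at least as often after this change as before it. We arrange the changes in a tree and make each step much more likely than the one before. Given her teammates' data, almost every member then appears to be the one who changed last. Only one member can actually be the last. The mechanism is therefore held to the value of one member, even though the best team is worth $k$.

\paragraph{Combinatorial Auctions}

In a combinatorial auction, the same $n$ bidders can form a different team for each way of dividing the items. We show that the best ratio is then exactly $n$ (Proposition \ref{ca}). The lower bound uses linear valuations and polynomially many items. It allows randomization, arbitrary payments, and unlimited computation. With public valuations, the ratio in the same setting is at most $4$.

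\paragraph{One-Dimensional Signals}

We next give each bidder one signal and one value for being served. With $K$ maximal feasible sets, the best worst-case ratio is $O(\log K)$ and $\Omega(\log K/(\log\log K)^{3})$ (Proposition \ref{service}). In particular, no constant is possible under downward-closed constraints, or with single-minded bidders whose bundles are known. Finally, privacy is costly even for one item. With binary signals the public ratio is $2$, whereas the private ratio is at least $15/7$ (Proposition \ref{single}).

\paragraph{Related Literature}

Eden, Goldner, and Zheng (2022) introduce private valuations and obtain a ratio of $O(\log^{2}n)$ for one item under SOS. They also give lower bounds for valuations that are not SOS. Eden, Feldman, Goldner, Mauras, and Mohan (2023) obtain a ratio of $5.55$ and extend their approach to identical items. Eden et al.\ (2024) improve the single-item ratio to $5$. They also obtain the tight ratio $d+1$ under matroid constraints when at most $d$ signals are critical for each value. The lower bound for SOS valuations in this line of work is the factor $2$ inherited from the public model.

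For one item and public SOS valuations, Amer and Talgam-Cohen (2021) obtain the tight ratio $2$ with binary signals. Feldman (2026) shows that, with general signals, the tight ratio for lotteries over deterministic truthful mechanisms is $3$. She also rules out any finite \emph{deterministic} ratio for private additive valuations that satisfy single crossing. Jehiel, Meyer-ter-Vehn, Moldovanu, and Zame (2006) show that only constant deterministic choice rules are ex post implementable for generic valuations with multidimensional signals. Our bounds cover randomized mechanisms, and our valuations belong to the separable class that escapes their theorem when it is public.

We borrow three tools. The constraint that all winners come from one of many disjoint groups appears in the lower bound of Babaioff, Immorlica, and Kleinberg (2007) for secretary problems. The random partitions that embed this constraint in a combinatorial auction are those of Nisan (2002). Our upper bound combines the signal sampling of Eden et al.\ (2019) with the single-item mechanism of Eden et al.\ (2024). The new ingredient is the tree of deviations in Section \ref{margin}.

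\section{Model}

There are $n$ bidders with quasilinear utility and one seller, who maximizes welfare.

\subsection{Allocations and Data}

In a \emph{combinatorial auction}, the seller assigns disjoint bundles of $m$ items to the bidders. We follow the multidimensional model of Eden et al.\ (2019). For each bundle $T$, bidder $i$ has a signal $s_{iT}\in[0,1]$, and her value for $T$ is
\[
v_{iT}(s_{1T},\dots,s_{nT}).
\]
The empty bundle is worth zero.

In a \emph{service environment}, the seller chooses a set of winners from a known family that is closed under taking subsets. Every bidder belongs to some feasible set. Bidder $i$ has one signal $s_i\in[0,1]$, and her value is $v_i(s_1,\dots,s_n)$ if she is served and zero otherwise. We regard being served as her only nonempty bundle. A single-item auction is the case in which at most one bidder can be served.

All valuation functions are nonnegative and weakly increasing. A function $v$ is \emph{SOS} if
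\[
v(z_j',z_{-j})-v(z_j,z_{-j})\geq v(z_j',z_{-j}')-v(z_j,z_{-j}')
\]
for all $j$, $z_j\leq z_j'$, and $z_{-j}\leq z_{-j}'$. A valuation is \emph{separable SOS} if it is the sum of a function of the bidder's own signal and an SOS function of the other signals. It is \emph{linear} if it has the form $a_0+\sum_j a_jz_j$ with nonnegative coefficients. Linear valuations are separable SOS.

\subsection{Mechanisms}

A bidder's \emph{type} consists of her signals and her valuation functions. A mechanism maps reported types into a lottery over feasible allocations and into expected payments. It is \emph{truthful} if, whenever the other bidders report their true types, each bidder maximizes her expected utility by doing the same. It has \emph{ratio} $\alpha$ if its expected welfare is at least $\OPT/\alpha$ at every type profile, where $\OPT$ is the optimal welfare.

The lower bounds use one standard consequence of truthfulness.

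\begin{lemma}[Monotonicity]\label{mono}\quad\newline
Let two profiles differ only in the type of bidder $i$. Suppose that her value for every bundle in a collection $\mathcal C$ is $w$ at the first profile and $w'>w$ at the second, and that her other values coincide. A truthful mechanism gives her a bundle in $\mathcal C$ with weakly higher probability at the second profile.
\end{lemma}

\subsection*{Discussion of Model Features}

\noindent\textbf{Private Valuations\qquad}Lemma \ref{mono} places no restriction on how the bidder's type changes. She can lower her signal, and with it her rivals' values, and then rewrite her valuation so that her own value rises. She can also make her value depend on different rivals. Neither step is available when valuations are public.\smallskip

\noindent\textbf{Incentives\qquad}Our notion of truthfulness is ex post incentive compatibility in expectation over the seller's lottery. The lower bounds therefore also cover lotteries over deterministic truthful mechanisms. They do not use individual rationality, whereas the mechanisms in our upper bounds satisfy it.

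\section{Marginal and Total Value}\label{margin}

Throughout this section, fix an integer $k\geq2$ and a number $\varepsilon\in(0,1/10]$. Let
\[
d=\lceil\log_2k\rceil,\qquad
L=k\left\lceil 2+2d\ln\frac{2dk}{\varepsilon}\right\rceil,\qquad
\eta=\frac{\varepsilon}{2L}.
\]

\subsection{A Team of Bidders}

A \emph{team} has $k$ members, labeled by distinct binary strings of length $d$. For a member $j$, the \emph{block} $B_\ell(j)$ consists of the members whose label first differs from hers at digit $\ell$. The blocks $B_1(j),\dots,B_d(j)$ partition her teammates, although some blocks may be empty.

A state of the team specifies a positive signal and a linear valuation for each member. It also ranks the members from most to least \emph{recent}. The most recent member is the \emph{leader}.

To \emph{reset member $j$ to level $w$}, take the most recent member of each of her nonempty blocks. Call these members her \emph{sources}, denoted by $P_j$, and give her the valuation
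\begin{equation}
z\longmapsto\frac{w}{|P_j|}\sum_{i\in P_j}\frac{z_i}{s_i},\label{reset}
\end{equation}
where $s$ is the signal vector at the time of the reset. Her value is then $w$. The coefficients in (\ref{reset}) stay fixed until her next reset.

In the initial state, all signals equal one, the ranking is fixed arbitrarily, and every member is reset to level one. Member $j$ may \emph{move} if she is not the leader and her current value is at least $\varepsilon/k$. A move has three effects:
\begin{enumerate}
\item She is reset to $1+\eta$ times her current value.
\item Her signal is halved.
\item She becomes the leader, and the relative ranking of the others is unchanged.
\end{enumerate}
A move changes only the mover's type and strictly raises her value. Lemma \ref{mono} therefore applies to it.

A \emph{history} is a finite sequence of permitted moves from the initial state. We write $H$ for the set of histories, $\varnothing$ for the empty history, $|h|$ for the length of $h$, and $hj$ for $h$ followed by a move of $j$. The value of member $j$ after $h$ is $u_j(h)$.

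\begin{example}[Two Members]\quad\newline
If $k=2$, each member is the other's only source. The members move in turn, and each move halves the partner's value. The process stops when the member whose turn it is has a value below $\varepsilon/2$.
\end{example}

\subsection{Length of Histories}

In a larger team, a move might accomplish nothing, because nobody's value need depend much on the mover's signal. The blocks rule this out.

\begin{lemma}[Relevance of Signals]\label{source}\quad\newline
After any history, every member $i$ other than the leader is a source of some member $j$, and $i$ has not moved since the last reset of $j$.
\end{lemma}

Thus, every move destroys at least a fraction $1/(2d)$ of some teammate's value. The team can sustain only a limited number of such losses.

\begin{lemma}[Short Histories]\label{short}\quad\newline
Every history has length less than $L$, and $u_j(h)\leq1+\varepsilon$ for all $j$ and $h$.
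\end{lemma}

The bound $L$ is nearly linear in $k$. This is what keeps the number of items in Section \ref{comb} polynomial.

\subsection{Accounting on the Margin}

Let $\nu$ be the probability distribution on $H$ with $\nu(h)$ proportional to $\varepsilon^{-|h|}$. The histories $h$ and $hj$ assign the same types to all of $j$'s teammates, and the second is $1/\varepsilon$ times as likely as the first. Whatever the mechanism gives to $j$ at $h$, it must also give her in the far more frequent event that she has just moved.

In the next result, $Y(h)$ stands for the probability that the team is selected and $q_j(h)$ for the probability that member $j$ is served.

\begin{proposition}[Value of a Team]\label{team}\quad\newline
Suppose that $0\leq q_j(h)\leq Y(h)$ for all $j$ and $h$, and that $q_j(h)\leq q_j(hj)$ for every permitted move. Then
\[
\sum_{h\in H}\nu(h)\sum_{j}q_j(h)u_j(h)\leq(1+4\varepsilon)\sum_{h\in H}\nu(h)Y(h).
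\]
\end{proposition}

On average, selecting the team yields at most about the value of one member. In its initial state, however, the team is worth $k$. That state is rare, so we let many teams compete. Define
\[
G=\left\lceil(k/\varepsilon)^{L+1}\right\rceil .
\]

\begin{lemma}[Large Populations]\label{large}\quad\newline
Among $G$ independent draws from $\nu$, at least one equals $\varnothing$ with probability at least $1-\varepsilon$. Moreover, $\ln G=O(k\ln^{3}(k/\varepsilon))$, with an absolute implied constant.
\end{lemma}

\section{Combinatorial Auctions}\label{comb}

We now identify the members of every team with the $n$ bidders. Each team corresponds to a partition of the items into $n$ bundles. Its state determines the bidders' signals and valuations for those bundles. We choose the partitions so that bundles from different partitions always overlap. The seller can then serve only one team.

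\begin{proposition}[Optimality of Random Dictatorship]\label{ca}\strut
\begin{enumerate}
\item For every $n\geq2$ and $\varepsilon\in(0,1/10]$, there is a number of items $m=O(n^{3}\ln^{3}(n/\varepsilon))$ such that every truthful mechanism for private linear valuations has ratio at least $(1-5\varepsilon)n$.
\item For any number of items and any valuations, letting a uniformly random bidder take her preferred bundle for free is truthful and has ratio $n$.
\end{enumerate}
\end{proposition}

Hence the best ratio that holds for all numbers of items is exactly $n$, both for linear and for separable SOS valuations. In terms of the number of items, the lower bound is $\Omega(m^{1/3}/\log m)$. At every profile used in the proof, larger bundles are weakly more valuable, so free disposal does not help.

The comparison with public valuations isolates the source of the loss. The mechanism of Eden et al.\ (2019) excludes a random half of the bidders. It evaluates each remaining bidder's valuation with the signals of her remaining rivals set to zero. To do so, it must know how her value depends on those signals. Proposition \ref{ca} shows that no method of eliciting this knowledge recovers any worst-case advantage over a dictator.

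\section{One-Dimensional Signals}

\subsection{Service Environments}

With one signal per bidder, we use different bidders for different teams. The size of a team is then roughly logarithmic in the number of teams, and so is the loss.

\begin{proposition}[Downward-Closed Constraints]\label{service}\strut
\begin{enumerate}
\item There is $c>0$ such that, for every sufficiently large $K$, some service environment with at most $K$ bidders and at most $K$ maximal feasible sets has the following property: every truthful mechanism for private linear valuations has ratio at least
\[
c\,\frac{\ln K}{(\ln\ln K)^{3}}.
\]
\item Every service environment with $K$ maximal feasible sets has a truthful and individually rational mechanism for private SOS valuations with ratio $8+160\ln K$.
\end{enumerate}
\end{proposition}

The upper bound uses the social dimension of the data in the seller's favor. If no bidder accounts for much of the optimum, a random sample reveals which feasible set is valuable. The seller can then serve the unsampled members of that set without asking them anything. If some bidder does account for much of the optimum, a single-item auction suffices. The lower bound shows that the boundary between these cases, at teams of roughly $\log K$ members, is close to the right one.

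The environment in the lower bound has a simple representation by items.

\begin{corollary}[Single-Minded Bidders]\label{minded}\quad\newline
Suppose that each of $n$ bidders has one signal and wants one publicly known bundle. With private linear valuations, the worst-case ratio of every truthful mechanism is $\Omega(\log n/(\log\log n)^{3})$.
\end{corollary}

Each valuation in the construction depends on at most $d$ signals. Taking $k=2^{d}$, the proof gives a ratio of at least $(1-5\varepsilon)2^{d}$ for such valuations. Under matroid constraints, they admit the ratio $d+1$ (Eden et al., 2024).

\subsection{A Single Item}

The freedom to rewrite one's valuation matters even when there is only one winner.

\begin{proposition}[Single Item]\label{single}\quad\newline
With one item, at least three bidders, and private SOS valuations, every truthful mechanism has ratio at least $15/7$. This holds even if all signals are binary.
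\end{proposition}

With binary signals and public SOS valuations, Amer and Talgam-Cohen (2021) attain the ratio $2$. The two models are thus separated in the simplest auction.

The argument starts from three symmetric bidders, one of whom wins with probability at most $1/3$. She can change her type so that she becomes the efficient winner without winning more often. Her new valuation also prevents the seller from making up the loss through her two rivals.

\section{Conclusion}

Substitutability of signals gives constant welfare guarantees in general environments only when the seller knows how the bidders use one another's data. Without that knowledge, each bidder's allocation is tied to what she would receive after a unilateral change of type. These marginal constraints can leave the seller with the value of one bidder out of $n$.

Our results leave several questions open. For a single item, we improve the lower bound but do not determine the optimal ratio. For service environments with exponentially many maximal sets, we do not know whether a ratio polylogarithmic in $n$ is attainable. Our constructions use strong complementarities in the feasibility constraint, and so they do not rule out constant ratios for matroids or matchings.

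\newpage

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{mono}]
Let $a$ and $a'$ be bidder $i$'s vectors of values for bundles at the two profiles. Let $x$ and $x'$ be her lotteries over bundles, and let $p$ and $p'$ be her expected payments. Truthfulness gives
\[
x\cdot a-p\geq x'\cdot a-p',\qquad x'\cdot a'-p'\geq x\cdot a'-p.
\]
Adding these inequalities yields
\[
0\leq(x'-x)\cdot(a'-a)=(w'-w)\big(x'(\mathcal C)-x(\mathcal C)\big).
\]
The claim follows because $w'>w$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{source}]
Among the members who are more recent than $i$, choose a member $j$ whose label has the longest common prefix with that of $i$. Let $\ell$ be the first digit at which their labels differ, so that $i\in B_\ell(j)$.

Every other member of $B_\ell(j)$ shares at least $\ell$ initial digits with $i$, whereas $j$ shares only $\ell-1$. By the choice of $j$, all these members are less recent than $i$. Thus $i$ is the most recent member of $B_\ell(j)$, and the entire block is less recent than $j$.

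It follows that no member of the block has moved since the last reset of $j$. Indeed, if $j$ has moved, a later mover would be more recent than $j$. If $j$ has never moved, any mover would be more recent than $j$. The ranking within the block is therefore the same as at that reset. Hence $i$ was chosen as a source of $j$ and has not moved since.
\end{proof}

\begin{proof}[Proof of Lemma \ref{short}]
A member's value starts at one. It is multiplied by $1+\eta$ when she moves, and it weakly falls when another member moves. During the first $L$ moves, all values are therefore at most
\[
(1+\eta)^{L}\leq e^{\varepsilon/2}\leq1+\varepsilon .
\]
Every initial segment of a history is a history, so it remains to rule out a history of length $L$.

Suppose that one exists. Charge each move, say by $i$, to a member $j$ supplied by Lemma \ref{source} just before that move. Let $w$ be the level of the last reset of $j$, and let $u$ be her value just before the move. Signals only fall, so $u\leq w$. A reset is either initial or follows a permitted move, so $w\geq\varepsilon/k$.

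The signal of $i$ is unchanged since that reset. Its term in (\ref{reset}) therefore contributes $w/|P_j|\geq w/d$ to $u$. This has two consequences. First,
\begin{equation}
u\geq\frac{\varepsilon}{kd}.\label{floor}
\end{equation}
Second, halving the signal of $i$ lowers the value of $j$ by at least $w/(2d)\geq u/(2d)$.

Some member is charged at least $L/k$ times. Just before her last charge, her value is at most
\[
(1+\eta)^{L}\left(1-\frac1{2d}\right)^{L/k-1}
\leq2\exp\left(-\frac{L/k-1}{2d}\right)<\frac{\varepsilon}{kd},
\]
where the last step uses $L/k-1>2d\ln(2dk/\varepsilon)$. This contradicts (\ref{floor}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{team}]
Fix $h$ and divide the members into three classes. The leader contributes at most $(1+\varepsilon)Y(h)$ to $\sum_jq_j(h)u_j(h)$. The other members with values below $\varepsilon/k$ contribute at most $\varepsilon Y(h)$ in total. Every remaining member $j$ may move, and so
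\[
\nu(h)q_j(h)u_j(h)\leq(1+\varepsilon)\nu(h)q_j(hj)\leq\varepsilon(1+\varepsilon)\nu(hj)Y(hj).
\]
Each nonempty history equals $hj$ for exactly one pair $(h,j)$. Summing over $h$ gives
\[
\sum_h\nu(h)\sum_jq_j(h)u_j(h)\leq\big(1+2\varepsilon+\varepsilon(1+\varepsilon)\big)\sum_h\nu(h)Y(h).
\]
The coefficient is at most $1+4\varepsilon$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{large}]
There are at most $k^{t}$ histories of length $t$. By Lemma \ref{short},
\[
\frac1{\nu(\varnothing)}=\sum_{h\in H}\varepsilon^{-|h|}\leq\sum_{t=0}^{L-1}(k/\varepsilon)^{t}\leq(k/\varepsilon)^{L}.
\]
The probability that no draw equals $\varnothing$ is thus at most
\[
e^{-G\nu(\varnothing)}\leq e^{-k/\varepsilon}\leq\varepsilon .
\]
Finally, $L=O(k\ln^{2}(k/\varepsilon))$ and $\ln G\leq(L+2)\ln(k/\varepsilon)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ca}]
We begin with the lower bound. Set $k=n$ and $m=\lceil2n^{2}\ln(Gn)\rceil$. By Lemma \ref{large}, $m=O(n^{3}\ln^{3}(n/\varepsilon))$.

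\emph{Items.} For each $g\in\{1,\dots,G\}$, form a partition $(T_{g1},\dots,T_{gn})$ by assigning each item to a uniformly random part, with all choices independent. If $g\neq g'$, the sets $T_{gi}$ and $T_{g'j}$ are disjoint with probability
\[
(1-n^{-2})^{m}\leq(Gn)^{-2}.
\]
There are fewer than $(Gn)^{2}$ such pairs. We can therefore fix partitions such that
\begin{equation}
T_{gi}\cap T_{g'j}\neq\emptyset\qquad\text{for all }g\neq g'\text{ and all }i,j.\label{cross}
\end{equation}

Call a bundle \emph{$g$-pure} if it contains a part of partition $g$ and no part of any other partition. Call it \emph{mixed} if it contains parts of two different partitions. Each $T_{gi}$ is $g$-pure. Indeed, by (\ref{cross}), any part of another partition meets $T_{gj}$ for $j\neq i$, and so it is not contained in $T_{gi}$.

\emph{Types.} Draw histories $h_1,\dots,h_G$ independently from $\nu$. For a $g$-pure bundle $T$, let $s_{iT}$ be the signal of member $i$ after $h_g$. Let $v_{iT}$ be that member's valuation after $h_g$ if $T\supseteq T_{gi}$, and let it be zero otherwise. For all other bundles, set the signals to one. Mixed bundles have the constant value $1+\varepsilon$ for every bidder, and the remaining bundles have value zero.

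All these valuations are linear, and none depends on its owner's signal. By Lemma \ref{short}, realized values are weakly increasing in the bundle. If $h_g=\varnothing$ for some $g$, partition $g$ yields welfare $n$. Lemma \ref{large} then gives
\begin{equation}
\E[\OPT]\geq(1-\varepsilon)n.\label{opt}
\end{equation}

\emph{Feasibility.} Fix a truthful mechanism and a realization of the histories. Let $y_g$ be the probability that some bidder receives a $g$-pure bundle. Let $y_0$ be the probability that some bidder receives a mixed bundle.

By (\ref{cross}), a $g$-pure bundle meets every $g'$-pure bundle with $g'\neq g$. A mixed bundle meets every pure or mixed bundle. The events just defined are therefore disjoint, and
\begin{equation}
y_0+\sum_{g=1}^{G}y_g\leq1.\label{feas}
\end{equation}
Moreover, a bidder who receives a mixed bundle is the only bidder with positive value.

Let $x_{gi}\leq y_g$ be the probability that bidder $i$ receives a $g$-pure bundle containing $T_{gi}$. Expected welfare at this profile is
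\[
(1+\varepsilon)y_0+\sum_{g}\sum_{i}x_{gi}\,u_i(h_g).
\]

\emph{Incentives.} Fix $g$ and the histories of all other teams. Replacing $h_g=h$ by $hi$ changes only the type of bidder $i$. Her value for each $g$-pure bundle containing $T_{gi}$ rises from $u_i(h)>0$ to $(1+\eta)u_i(h)$, and her other values are unchanged. By Lemma \ref{mono}, $x_{gi}$ weakly increases.

The other histories are independent of $h_g$. Hence
\[
q_i(h)=\E[x_{gi}\mid h_g=h],\qquad Y(h)=\E[y_g\mid h_g=h]
\]
satisfy the hypotheses of Proposition \ref{team}. Applying that proposition to each $g$ and using (\ref{feas}), expected welfare is at most
\[
(1+\varepsilon)\E[y_0]+(1+4\varepsilon)\sum_g\E[y_g]\leq1+4\varepsilon .
\]
Together with (\ref{opt}), this shows that the ratio is at least
\[
\frac{(1-\varepsilon)n}{1+4\varepsilon}\geq(1-5\varepsilon)n.
\]

For the upper bound, give a uniformly random bidder a bundle that maximizes her reported value at the reported signals, and charge nothing. When the others report truthfully, a truthful report gives her a best bundle. The other bidders receive nothing whatever they report. Expected welfare is
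\[
\frac1n\sum_i\max_Tv_{iT}(s_{1T},\dots,s_{nT})\geq\frac{\OPT}{n},
\]
which completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{service}]
For the lower bound, take $G$ disjoint teams of $k$ bidders. A set is feasible if it lies within one team. Give the teams the types generated by independent draws $h_1,\dots,h_G$ from $\nu$. By Lemma \ref{large}, $\E[\OPT]\geq(1-\varepsilon)k$.

Fix a truthful mechanism. Let $y_g$ be the probability that it serves a nonempty subset of team $g$, and let $x_{gj}$ be the probability that it serves member $j$ of that team. Then $x_{gj}\leq y_g$ and $\sum_gy_g\leq1$. By Lemma \ref{mono}, $x_{gj}$ weakly increases when $h_g=h$ is replaced by $hj$.

Conditioning on $h_g$ and applying Proposition \ref{team} to each team bounds expected welfare by $1+4\varepsilon$. The ratio is thus at least $(1-5\varepsilon)k$.

Now set $\varepsilon=1/10$, so that the ratio is at least $k/2$. The environment has $kG$ bidders and $G$ maximal sets, and $\ln(kG)=O(k\ln^{3}(10k))$. For a sufficiently small constant $c'>0$ and all large $K$, the choice
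\[
k=\left\lfloor c'\frac{\ln K}{(\ln\ln K)^{3}}\right\rfloor
\]
gives $kG\leq K$. This proves the first part.

For the upper bound, let $S_1,\dots,S_K$ be the maximal feasible sets. Write $u_j=v_j(s)$, $V=\OPT$, and $M=\max_ju_j$. The case $M=0$ is trivial, so assume $M>0$. We combine two mechanisms.

The first serves at most one bidder. Theorem 1 of Eden et al.\ (2024) states that, for one item and private monotone SOS valuations, there is an ex post incentive compatible and individually rational mechanism with ratio $5$. Its expected welfare $W_1$ therefore satisfies $W_1\geq M/5$.

The second mechanism places each bidder in a sample $A$ independently with probability $1/2$. Let $s^{A}$ agree with $s$ on $A$ and equal zero elsewhere. The mechanism chooses an index $\hat g$ that maximizes
\[
\sigma_g=\sum_{j\in S_g\cap A}v_j(s^{A}),
\]
breaking ties in a fixed order. It serves $S_{\hat g}\setminus A$ and charges nothing. Sampled bidders never win, and the other reports are not used. The mechanism is therefore truthful and individually rational.

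To bound its expected welfare $W_2$, condition on $j\in A$. The set $A'$ consisting of $j$ and all unsampled bidders has the same conditional distribution as $A$. By SOS and nonnegativity,
\[
v_j(s^{A})+v_j(s^{A'})\geq v_j(s)+v_j(s^{\{j\}})\geq u_j.
\]
Hence $\E[\mathbf 1_{\{j\in A\}}v_j(s^{A})]\geq u_j/4$. Summing over an optimal maximal set gives
\begin{equation}
\E[\sigma_{\hat g}]\geq V/4.\label{score}
\end{equation}

Let $\xi_j=1$ if $j\in A$ and $\xi_j=-1$ otherwise, and define
\[
Z=\max_g\sum_{j\in S_g}\xi_ju_j.
\]
Because valuations are increasing in the signals,
\begin{equation}
\sum_{j\in S_{\hat g}\setminus A}u_j\geq\sum_{j\in S_{\hat g}\cap A}u_j-Z\geq\sigma_{\hat g}-Z.\label{holdout}
\end{equation}
For every $g$, we have $\sum_{j\in S_g}u_j^{2}\leq MV$. Jensen's inequality and $\cosh t\leq e^{t^{2}/2}$ give, for $\lambda>0$,
\[
e^{\lambda\E[Z]}\leq\sum_g\prod_{j\in S_g}\cosh(\lambda u_j)\leq Ke^{\lambda^{2}MV/2}.
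\]
Taking $\lambda=1/(4M)$ yields $\E[Z]\leq4M\ln K+V/8$. By (\ref{score}) and (\ref{holdout}),
\[
W_2\geq\frac V8-4M\ln K.
\]

Independently of the reports, run the second mechanism with probability $1/(1+20\ln K)$ and the first otherwise. The mixture is truthful and individually rational. Its expected welfare is
\[
\frac{W_2+20(\ln K)W_1}{1+20\ln K}\geq\frac{V}{8+160\ln K},
\]
which completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{minded}]
Start from the environment in the first part of Proposition \ref{service}, with $K=n$. Create one item for each pair of bidders in different teams. Each bidder wants all the items whose pair includes her. Two bidders' bundles are disjoint exactly when they belong to the same team, so the feasible sets of winners are unchanged. If necessary, add bidders with value zero to reach $n$ bidders.
\end{proof}

\begin{proof}[Proof of Proposition \ref{single}]
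Give all but three bidders value zero. Fix a truthful mechanism with ratio $\alpha$, and let $X_i$ be $\alpha$ times the probability that bidder $i$ wins. At every profile with values $u$,
\[
\sum_iX_i\leq\alpha,\qquad\sum_iX_iu_i\geq\max_iu_i.
\]
Fix $\delta\in(0,1/2)$. All signals below lie in $\{0,1\}$, and all valuations are monotone and SOS.

Begin with signals $(1,1,1)$ and valuations
\[
v_i(z)=\delta z_i+\sum_{j\in\{1,2,3\}\setminus\{i\}}z_j.
\]
Each of the three bidders has value $2+\delta$. One of them, whom we label $3$, has $X_3\leq\alpha/3$.

Obtain profile $P$ by giving bidder $3$ the signal $0$ and the valuation $2\max\{z_1,z_2\}$. The values at $P$ are $(1+\delta,1+\delta,2)$. Her value has fallen, so Lemma \ref{mono} gives
\begin{equation}
X_3(P)\leq\alpha/3.\label{third}
\end{equation}

Obtain profile $Q$ from $P$ by giving bidder $1$ the signal $0$ and the valuation $(1+2\delta)z_2$. The values at $Q$ are $(1+2\delta,\delta,2)$. Her value has risen, so $X_1(P)\leq X_1(Q)$.

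Obtain profile $R$ from $Q$ by giving bidder $2$ the signal $0$ and the constant valuation $\delta/2$. The values at $R$ are $(0,\delta/2,0)$, so $X_2(R)\geq1$. Her value is higher at $Q$, and hence $X_2(Q)\geq1$.

It follows that $X_3(Q)\leq\alpha-1-X_1(Q)$. The welfare guarantee at $Q$ now gives
\[
2\leq X_1(Q)+2X_3(Q)+2\delta\alpha\leq2(\alpha-1)-X_1(Q)+2\delta\alpha .
\]
Therefore $X_1(P)\leq2\alpha-4+2\delta\alpha$. The same argument, with the roles of bidders $1$ and $2$ exchanged, gives the same bound for $X_2(P)$.

Finally, the welfare guarantee at $P$ and (\ref{third}) imply
\[
2\leq X_1(P)+X_2(P)+\delta\alpha+2X_3(P)\leq\frac{14}{3}\alpha-8+5\delta\alpha .
\]
Letting $\delta$ tend to zero yields $\alpha\geq15/7$.
\end{proof}

\newpage

\section*{References}

\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em}
\item Amer, A., and I. Talgam-Cohen (2021): ``Auctions with Interdependence and SOS: Improved Approximation,'' \emph{Symposium on Algorithmic Game Theory}, 34--48.

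\item Babaioff, M., N. Immorlica, and R. Kleinberg (2007): ``Matroids, Secretary Problems, and Online Mechanisms,'' \emph{ACM-SIAM Symposium on Discrete Algorithms}.

\item Bergemann, D., A. Bonatti, and T. Gan (2022): ``The Economics of Social Data,'' \emph{RAND Journal of Economics}, 53, 263--296. arXiv:2004.03107.

\item Eden, A., M. Feldman, A. Fiat, K. Goldner, and A. R. Karlin (2019): ``Combinatorial Auctions with Interdependent Valuations: SOS to the Rescue,'' \emph{ACM Conference on Economics and Computation}.

\item Eden, A., M. Feldman, K. Goldner, S. Mauras, and D. Mohan (2023): ``Constant Approximation for Private Interdependent Valuations,'' \emph{IEEE Symposium on Foundations of Computer Science}.

\item Eden, A., M. Feldman, S. Mauras, and D. Mohan (2024): ``Private Interdependent Valuations: New Bounds for Single-Item Auctions and Matroids,'' \emph{ACM Conference on Economics and Computation}. arXiv:2402.12017.

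\item Eden, A., K. Goldner, and S. Zheng (2022): ``Private Interdependent Valuations,'' \emph{ACM-SIAM Symposium on Discrete Algorithms}. arXiv:2111.01851.

\item Feldman, M. (2026): ``When Your Signal Matters to a Rival: Truthful Auctions with Interdependent Values,'' arXiv:2612.01633.

\item Jehiel, P., M. Meyer-ter-Vehn, B. Moldovanu, and W. R. Zame (2006): ``The Limits of Ex Post Implementation,'' \emph{Econometrica}, 74, 585--610.

\item Milgrom, P. R., and R. J. Weber (1982): ``A Theory of Auctions and Competitive Bidding,'' \emph{Econometrica}, 50, 1089--1122.

\item Nisan, N. (2002): ``The Communication Complexity of Approximate Set Packing and Covering,'' \emph{International Colloquium on Automata, Languages and Programming}.
\end{list}

\end{document}
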